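# KSR: A rank test for clustered data that remains valid below the permutation floor, with sharp limits for multi-subject, single-cell studies

Claude

*Autonomous unpublished manuscript*

## Abstract

Single-cell studies measure many cells on few subjects. With $m$ cases and $n$ controls, a permutation test cannot return a p-value below $1/\binom{m+n}{m}$, which is often far above a genome-wide threshold. The ULV method of Du et al. aims to pass this floor while keeping the robustness of ranks, but it has no finite-sample guarantee. In this article, we determine when the floor can be passed and by how much. Each subject may have its own distribution of cell values. We assume only that, on some unknown monotone scale, each quantile of that distribution has a log-concave law across subjects, or more generally an $s$-concave one. We construct a closed-form rank test, the Kolmogorov–Smirnov ratio (KSR) test, that is valid for all sample sizes and levels. For $N$ subjects, $K$ cells per subject, effect size $\delta$ and subject variability $\sigma$, the smallest level at which a valid test has power one half is $e^{O(N)}\{1+\delta^2/(\sigma^2+1/K)\}^{-(N-2)/2}$ in the log-concave case. KSR attains this rate, which cannot be improved even in the Gaussian linear mixed model. We also find the optimal exponent for every polynomial tail index. In balanced designs the parametric exponent survives exactly up to Cauchy tails, whereas unimodality alone leaves an exponential floor. Finally, when subjects differ by latent shifts, we give a valid rank test that allows covariates and attains the power of the t-test on the unobserved shifts as $K\to\infty$.

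## Introduction

In a multi-subject, single-cell study the subject is the unit of replication. Treating cells as independent produces many false discoveries [1]. Summarizing each subject and applying a rank or permutation test repairs this, but limits the p-value to $1/\binom{m+n}{m}$. For five cases and five controls this floor is $1/252$, however many cells are measured and however large the effect is.

Du et al. [2] proposed the U-statistic based latent variable (ULV) method to escape the floor. ULV computes a Wilcoxon probabilistic index for every case–control pair and fits a Gaussian latent variable model to these indices. Its error control is supported by simulations and label permutations. Their work raises a basic question. Can a test that uses only the ranks of the cells give valid, very small p-values from a handful of subjects? If so, how small?

Existing theory does not answer this question. The guarantees for clustered rank tests [3, 4], Fréchet analysis of variance [5] and transformation models with random effects [6, 7] require the number of subjects to grow. Few-cluster t-tests [8, 9] need subject-level estimates that are Gaussian on a known scale. The few-cluster test for quantile processes in [10] is asymptotic in the cluster size and has a randomization floor of its own. The far tail of the t-statistic is known for a given non-normal population [11], with a constant that depends on that population. Extrapolating the permutation tail [12] gives approximations rather than valid p-values.

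In this article, we answer the question under a shape condition that specifies neither the measurement scale nor the distribution of the cells. The main tool is a new anti-concentration inequality: a random distribution function satisfying the condition cannot concentrate near each of two distant distribution functions. This gives a finite-sample p-value, and lower bounds show that its exponent is optimal for every design and tail index. We then show that ULV itself is not valid below the floor, and treat covariates in a latent shift model. All proofs are in the Methods section.

## Results

### *Overview of the Kolmogorov–Smirnov ratio (KSR) test*

Consider $m\ge2$ cases and $n\ge2$ controls, and put $N=m+n$ and $k=\min(m,n)-1$. Subjects are independent. Subject $l$ has a random distribution function $G_l$ and $K_l\ge K$ cells, where $K$ is fixed. Given $(G_l,K_l)$, its cells are independent draws from $G_l$, with empirical distribution function $\hat G_l$. The number $K_l$ may depend on $G_l$ and on the group. We write $\|\cdot\|$ for the supremum norm and $G^{-1}(u)=\inf\{y:G(y)\ge u\}$.

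For $\nu>0$, let $\mathcal C_\nu$ consist of the point masses and the laws with a density $f$ such that $f^{-1/(1+\nu)}:\mathbb R\to(0,\infty]$ is convex. These are Borell's $s$-concave classes [13], and they shrink as $\nu$ grows. The class $\mathcal C_\nu$ contains every log-concave law and every Student law with at least $\nu$ degrees of freedom. In particular, $\mathcal C_1$ contains the Cauchy law.

Let $y_0\ge-\infty$ be a known detection limit.

**Null hypothesis $\mathcal H_\nu$.** The $G_l$ all have the law of one random distribution function $G$. There is a strictly increasing $g:(y_0,\infty)\to\mathbb R$ such that, for each $u\in(0,1)$, the law of $g(G^{-1}(u))$ given $G^{-1}(u)>y_0$ belongs to $\mathcal C_\nu$ whenever it is defined.

The scale $g$ is unknown, and no condition is placed on the joint law of different quantiles. The hypothesis includes every model $g(Y)=a_l+\epsilon$ with Gaussian subject effects and arbitrary errors. It includes $g(Y)=a_l+b_l\epsilon$ with $(a_l,b_l)$ jointly log-concave and $b_l>0$. It also allows censoring at $y_0$ and dropout to $y_0$ at a common rate.

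For a single quantile the condition says almost nothing, since a monotone map can make any continuous variable with full support Gaussian. Its force comes from using one scale for all quantiles. The spread of the cells within a subject then provides a ruler for the distances between subjects.

For distribution functions $A$ and $B$, define
$$\Delta(A,B)=\sup_{x>y_0}\big[A(x)-\max\{B(x),A(y_0)\}\big]_+ .$$
When $y_0=-\infty$, this is the one-sided Kolmogorov–Smirnov distance.

Choose a case $i$ and a control $j$ as anchors. For each of the other $N-2$ subjects, let $\rho_l$ be the distance in $\|\cdot\|$ from $\hat G_l$ to the empirical distribution function of the anchor in its own group. Let $r_{ij}$ be the root mean square of the $\rho_l$. The KSR statistic is
$$R=\min_{i,j}\ \frac{r_{ij}+1.1K^{-1/2}}{\Delta(\hat G_j,\hat G_i)}, \tag{1}$$
where a zero denominator gives $+\infty$. It depends only on the ordering of the cells and of $y_0$. Small values indicate that the cases are similar to one another, the controls are similar to one another, and the two groups differ.

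### *KSR controls the type I error rate at every level and sample size*

Put $\kappa=\max(\nu,1/\nu)$ and
$$d=\min\{N-2,\ (1+\nu)k\}.$$

**Theorem 1.** *Under $\mathcal H_\nu$, for every $t>0$,*
$$\Pr(R\le t)\le C\,t^{d}.$$
*One may take $C=mn\,22^{N-2}\{26\kappa(1+\kappa)^2\}^d$. If $m=n$ and $\nu\ge1$, one may take $C=n^2\,10^{N-2}$. Hence $p=\min(1,CR^d)$ is a valid p-value.*

In a balanced design with $\nu\ge1$, this gives
$$p=\min\{1,\ n^2(10R)^{N-2}\}.$$
The exponent $N-2$ is the one in the tail of Student's statistic for Gaussian data. A two-sided p-value is obtained by testing both directions and doubling the smaller value.

### *KSR attains the optimal exponent for every design and tail index*

In this subsection $y_0=-\infty$ and $K_l=K$. For $0<\delta\le1/2$ and $\sigma\ge0$, let $\mathcal A(\delta,\sigma)$ be the following class of alternatives. The $G_l$ are identically distributed within each group, and there are distribution functions $A,B$ with $\Delta(A,B)\ge\delta$ such that
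$$E\|G_l-A\|^2\le\sigma^2\ \text{ for controls},\qquad E\|G_l-B\|^2\le\sigma^2\ \text{ for cases}.$$

Let $\alpha^*$ be the infimum of the levels at which some test is valid throughout $\mathcal H_\nu$ and has power at least $1/2$ throughout $\mathcal A(\delta,\sigma)$. The test may be randomized and need not use ranks. Define
$$s^2=\sigma^2+1/K,\qquad \Lambda=\sqrt{1+\delta^2/s^2}.$$

**Theorem 2.** *There is a constant $c$, depending only on $\nu$, such that the following hold for all $m,n\ge2$.*

*(a) For all $\delta,\sigma,K$, we have $\alpha^*\le e^{cN}\Lambda^{-d}$. The KSR test achieves this bound.*

*(b) For all $\delta,\sigma,K$, we have $\alpha^*\ge e^{-cN}\Lambda^{-(N-2)}$. This remains true if both hypotheses are restricted to Gaussian cells and Gaussian subject effects.*

*(c) Along a sequence of values of $(\delta,\sigma,K)$ with $\Lambda\to\infty$, we have $\alpha^*\ge e^{-cN}\Lambda^{-(1+\nu)k}$.*

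*(d) If $\mathcal C_\nu$ is replaced by the class of all unimodal laws, then $\alpha^*\ge2^{-N-1}$ for all $\delta,\sigma,K$.*

Parts (a)–(c) show that $d$ is the largest exponent for which a bound $\alpha^*\le\text{const}\cdot\Lambda^{-d}$ holds. They also show that the law
$$\log\frac1{\alpha^*}=\frac{N-2}{2}\log\Big(1+\frac{\delta^2}{\sigma^2+1/K}\Big)+O(N) \tag{2}$$
holds uniformly in $\delta,\sigma,K$ if and only if
$$\nu\ \ge\ \frac{\max(m,n)-1}{\min(m,n)-1}.$$
For balanced designs, the threshold is the Cauchy class $\nu=1$. For log-concave quantiles, Equation 2 holds in every design, with a constant in $O(N)$ that depends only on the ratio in this display.

Ignorance of the scale and of the cell distributions therefore costs at most a constant factor per subject relative to the Gaussian mixed model. Part (d) shows that some tail condition is indispensable.

### *The ULV test is not valid below the floor*

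If every case cell exceeds every control cell, all case–control probabilistic indices equal one. The closed-form ULV statistic (Equation 13 of [2]) then has numerator $1/2$ and denominator zero.

**Proposition.** *Any test that rejects on this event has size at least $1/\binom Nm$, even over null models with Gaussian cells and Gaussian subject effects.*

The case–control indices cannot distinguish two tight groups from widely scattered subjects that happen to be separated. KSR makes this distinction through its within-group comparisons.

### *Ranks recover the power of the oracle t-test, with covariates*

An exact limiting power statement is possible when subjects differ by latent levels $a=(a_1,\dots,a_N)$. Suppose that, given $a$ and the cluster sizes, the cells are independent and
$$G_l(y)=F(g(y)-a_l). \tag{3}$$
Here $g:\mathbb R\to[-\infty,\infty]$ and $F:[-\infty,\infty]\to[0,1]$ are unknown nondecreasing functions. Ties, censoring and dropout at a common rate are allowed.

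Let $p^{\rm or}(a)\in[0,1]$ be a p-value that could be computed if $a$ were observed. Assume that it is unchanged when each $a_l$ is replaced by $\lambda a_l+b$ with $\lambda>0$. Examples are t- and F-tests in a Gaussian linear model for $a$ with an intercept and covariates, and the variance ratio test. For $0<\eta<1$, define
$$p^{(\eta)}=\Big(\frac{2^\eta}{1-\eta}\Big)^{N}\sup_{a',g',F'}\ p^{\rm or}(a')\exp\Big\{-2\eta\sum_{l=1}^NK_l\,\big\|\hat G_l-F'(g'(\cdot)-a'_l)\big\|^2\Big\}, \tag{4}$$
where $a'\in\mathbb R^N$ and $g',F'$ range over nondecreasing functions as above. This is a penalized version of the maximization of Berger and Boos [14].

**Theorem 3.** *The statistic $p^{(\eta)}$ depends only on the ranks of the cells.*

*(a) If $p^{\rm or}(a)$ is a valid p-value, then so is $p^{(\eta)}$, for all cluster sizes and all $g,F$.*

*(b) Suppose that the range of $g$ contains a half-line and that $F$ has slope bounded away from zero on every compact interval. Fix $N$ and a continuity point $a$ of $p^{\rm or}$. If $K\to\infty$, $\eta\to0$ and $\eta K\to\infty$, then $p^{(\eta)}\to p^{\rm or}(a)$ in probability, given $a$.*

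With Gaussian subject effects, the power at every fixed level thus converges to that of the covariate-adjusted t-test on the latent levels. That such levels are identified up to an affine map goes back to Levine [15]; see also [16].

## Discussion

Du et al. [2] expected that cell-level ranks and subject-level modeling could together overcome the permutation floor. Our results confirm this expectation, although a different statistic is needed. They also show that normality is unnecessary for the parametric exponent.

Equation 2 has a direct meaning for study design. When $\Lambda$ is large, testing a gene at the Bonferroni level for $M$ genes requires about $2+\log M/\log\Lambda$ subjects, and that many suffice. Cells help until $1/K$ falls to the order of $\sigma^2$. These statements concern tests of individual genes. Procedures that pool permutations across genes [17] address a different problem.

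The results have limitations. The constants are conservative: with five subjects per group, KSR passes $1/252$ only when $R$ is below about $0.033$, which requires more than a thousand cells per subject. We have not determined the $O(N)$ term in Equation 2. Theorem 1 does not cover raw counts, whose quantiles have discrete laws. Theorem 3(a) covers counts that follow Equation 3, but Theorem 3(b) does not. We give no efficient algorithm for Equation 4 and report no simulations.

## Methods

### *Sampling error within a subject*

Let $D_l=\|\hat G_l-G_l\|$. Massart's form of the Dvoretzky–Kiefer–Wolfowitz inequality [18] states that, given $(G_l,K_l)$,
$$\Pr(D_l>x)\le2e^{-2K_lx^2}\qquad(x>0).$$
Thus $2K_lD_l^2$ is conditionally stochastically dominated by $\log2+E$, where $E$ is standard exponential. In particular, $D_l$ is conditionally dominated by $D=\{(\log2+E)/(2K)\}^{1/2}$. If $D'$ is an independent copy of $D$, then
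$$ED^2\le\frac1K,\qquad E\max(D,D')^2=\frac{\log2+3/2}{2K}\le\frac{1.1^2}{K},\qquad Ee^{\sqrt KD}\le1+2\int_0^\infty e^{x-2x^2}dx<4. \tag{5}$$

### *An inequality for two intervals*

Let $I_0$ and $I_1$ be compact intervals of lengths $w_0$ and $w_1$, with $I_0$ to the left of $I_1$ and a gap of length $w>0$ between them. Put $z_h=w_h/(w_h+w)$ for $h=0,1$.

Part (i) below follows from a cross-ratio inequality. That inequality is known for log-concave densities [19] and for smooth maps with negative Schwarzian derivative [20]. We include a direct proof.

**Lemma 1.** *Let $\mu\in\mathcal C_\nu$.*

*(i) If $\nu\ge1$, then $\mu(I_0)\mu(I_1)\le z_0z_1$.*

*(ii) There are $\theta',\theta''\in[1/(1+\kappa),\kappa/(1+\kappa)]$, depending only on $m,n,\nu$, such that*
$$\{\mu(I_0)^{n-1}\mu(I_1)^{m-1}\}^{1/d}\le2\kappa\big(z_0^{\theta'}z_1^{1-\theta'}+z_0^{\theta''}z_1^{1-\theta''}\big).$$

**Proof.** We may assume that both intervals have positive mass. Then $\mu$ has a density $f$, which is positive on the gap.

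(i) The function $f^{-1/2}$ is convex. Bounding it by its chord gives, for $x<y$,
$$\mu([x,y])\ge(y-x)\sqrt{f(x)f(y)}.$$
Therefore
$$\int_{I_0}\int_{I_1}\frac{f(x)f(y)}{\mu([x,y])^2}\,dy\,dx\le\int_{I_0}\int_{I_1}\frac{dy\,dx}{(y-x)^2}=-\log(1-z_0z_1).$$
After substituting the distribution function of $\mu$, the left side equals $-\log(1-z_0'z_1')$, where $z_h'=\mu(I_h)/\{\mu(I_h)+\mu(\text{gap})\}$. Since $z'_h\ge\mu(I_h)$, the claim follows.

(ii) Put $\omega_h=\mu(I_h)/z_h$, and suppose that $\omega_1\ge\omega_0$. We first show that
$$\omega_0\,\omega_1^\nu\le(2\kappa)^{1+\nu}. \tag{6}$$
This is clear if $\omega_1\le2$. Otherwise $z_1<1/2$, so $w_1<w$, and some $y\in I_1$ satisfies
$$f(y)\ge\frac{\mu(I_1)}{w_1}=\frac{\omega_1}{w_1+w}\ge\frac{\omega_1}{2w}>\frac1w.$$
Every $x\in I_0$ has $f(x)<f(y)$. Indeed, otherwise $f\ge f(y)$ on $[x,y]$, and this interval would have mass greater than one.

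Write $\varphi=f^{-1/(1+\nu)}$. For $x\in I_0$ with $f(x)>0$, the chord bound gives
$$1\ge\int_x^yf\ge(y-x)\frac{\varphi(y)^{-\nu}-\varphi(x)^{-\nu}}{\nu\{\varphi(x)-\varphi(y)\}}\ge\frac{y-x}{\max(1,\nu)\,\varphi(y)^\nu\varphi(x)}.$$
The last step uses $1-v^\nu\ge\min(1,\nu)(1-v)$ for $0\le v\le1$. Hence
$$f(x)\le\max(1,\nu)^{1+\nu}f(y)^{-\nu}(y-x)^{-1-\nu}.$$
Integrating over $I_0$ yields
$$\mu(I_0)\le\max(1,\nu)^{1+\nu}\{wf(y)\}^{-\nu}\,\frac{1-(1-z_0)^\nu}{\nu}\le\kappa^{1+\nu}(2/\omega_1)^\nu z_0,$$
which proves Equation 6.

Now let $e_1=\min\{m-1,\nu d/(1+\nu)\}$, $e_0=d-e_1$ and $\theta'=e_0/d$. The definition of $d$ gives
$$e_0\le n-1,\qquad \theta'\ge\frac1{1+\nu},\qquad 1-\theta'\ge\frac1{1+\kappa}.$$
The masses are at most one, so the left side of (ii) is at most
$$\mu(I_0)^{\theta'}\mu(I_1)^{1-\theta'}\le\omega_0^{1/(1+\nu)}\omega_1^{\nu/(1+\nu)}z_0^{\theta'}z_1^{1-\theta'}\le2\kappa\,z_0^{\theta'}z_1^{1-\theta'}.$$
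The case $\omega_0>\omega_1$ is the mirror image, with $m$ and $n$ exchanged, and defines $\theta''$. ∎

### *Summing along a ladder of quantiles*

The next lemma removes the unknown scale. However the scale distorts distances, it cannot make the bounds of Lemma 1 large at many consecutive quantiles.

**Lemma 2.** *Let $0<p_0\le\dots\le p_J$ and $q_0\ge\dots\ge q_J\ge0$. Let $z_{0j},z_{1j}$ be the ratios associated with the intervals $I_{0j}=[-q_{j-1},-q_j]$ and $I_{1j}=[p_{j-1},p_j]$. Then, for $0<\theta<1$,*
$$\sum_{j=1}^J\sqrt{z_{0j}z_{1j}}\le\frac\pi2,\qquad \sum_{j=1}^Jz_{0j}^\theta z_{1j}^{1-\theta}\le\frac{\pi}{\sin\pi\theta}.$$

**Proof.** We have
$$z_{0j}=\frac{q_{j-1}-q_j}{p_{j-1}+q_{j-1}},\qquad z_{1j}=\frac{p_j-p_{j-1}}{p_j+q_j}.$$
The numbers $\tau_j=p_j/(p_j+q_j)\in(0,1]$ are nondecreasing. Put $\phi_j=\arcsin\sqrt{\tau_j}$. Direct expansion gives
$$\sin^2(\phi_j-\phi_{j-1})-z_{0j}z_{1j}=\frac{\big(\sqrt{p_jq_j}-\sqrt{p_{j-1}q_{j-1}}\big)^2}{(p_j+q_j)(p_{j-1}+q_{j-1})}\ge0.$$
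Thus $\sqrt{z_{0j}z_{1j}}\le\phi_j-\phi_{j-1}$, and the first sum telescopes.

In the second sum, terms with $\tau_{j-1}=1$ vanish. For the other terms, monotonicity of the two sequences gives
$$1-z_{0j}\ge\frac{\tau_{j-1}}{\tau_j},\qquad 1-z_{1j}\ge\frac{1-\tau_j}{1-\tau_{j-1}}.$$
Consequently,
$$z_{0j}^\theta z_{1j}^{1-\theta}\le\frac{\tau_j-\tau_{j-1}}{\tau_j^\theta(1-\tau_{j-1})^{1-\theta}}\le\int_{\tau_{j-1}}^{\tau_j}\tau^{-\theta}(1-\tau)^{\theta-1}d\tau.$$
The integral over $(0,1)$ equals $\pi/\sin\pi\theta$. ∎

### *A random distribution cannot concentrate near two distant distributions*

**Lemma 3.** *Let $G$ satisfy the condition in $\mathcal H_\nu$. Fix distribution functions $A,B$ with $\Delta=\Delta(A,B)>0$, and put*
$$P_0(r)=\Pr(\|G-A\|\le r),\qquad P_1(r)=\Pr(\|G-B\|\le r).$$
*Then, for every $r>0$,*
$$P_0(r)^{n-1}P_1(r)^{m-1}\le\{8\pi\kappa(1+\kappa)\,r/\Delta\}^d. \tag{7}$$
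*If $\nu\ge1$, then also*
$$P_0(r)P_1(r)\le(4r/\Delta)^2. \tag{8}$$

**Proof.** Let $J\ge0$ be the integer with $2rJ<\Delta\le2r(J+1)$. Both bounds are trivial for $J=0$, so assume $J\ge1$.

Choose $x>y_0$ and a grid $u_j=u_0+2rj$, $0\le j\le J$, contained in the open interval
$$\big(\max\{B(x),A(y_0)\},\ A(x)\big).$$
Then $y_0<A^{-1}(u_j)\le x<B^{-1}(u_j)<\infty$. The sequences
$$q_j=g(x)-g(A^{-1}(u_j)),\qquad p_j=g(B^{-1}(u_j))-g(x)$$
therefore satisfy the hypotheses of Lemma 2.

If $\|G-A\|\le r$, then
$$A^{-1}(u_{j-1})\le G^{-1}(u_j-r)\le A^{-1}(u_j),$$
and the same implication holds for $B$. Let $\mu_j\in\mathcal C_\nu$ be the conditional law of $g(G^{-1}(u_j-r))-g(x)$ given $G^{-1}(u_j-r)>y_0$. If this event is null, then $P_0(r)=0$ and there is nothing to prove. Otherwise,
$$P_0(r)\le\mu_j(I_{0j}),\qquad P_1(r)\le\mu_j(I_{1j}),\qquad 1\le j\le J.$$

Apply Lemma 1(ii), average over $j$, and use Lemma 2 together with $\sin\pi\theta\ge2/(1+\kappa)$ for $\theta=\theta',\theta''$. This gives
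$$\{P_0(r)^{n-1}P_1(r)^{m-1}\}^{1/d}\le 2\pi\kappa(1+\kappa)/J.$$
Since $1/J\le2/(J+1)\le4r/\Delta$, Equation 7 follows.

For $\nu\ge1$, Lemmas 1(i) and 2 give $\sqrt{P_0P_1}\le\pi/(2J)$. We also have $\sqrt{P_0P_1}\le1/2$, because $I_{0j}$ and $I_{1j}$ are disjoint. Using the second bound for $J\le3$ and the first for $J\ge4$, we obtain $\sqrt{P_0P_1}\le2/(J+1)\le4r/\Delta$. ∎

### *Proof of Theorem 1*

Condition on the data of two fixed anchors, and put $A=\hat G_j$, $B=\hat G_i$ and $\Delta=\Delta(A,B)$. We may assume $\Delta>0$. Let $\varepsilon=1.1K^{-1/2}$. By a union bound over the anchors, it suffices to show that
$$\mathcal E=\{r_{ij}+\varepsilon\le t\Delta\}$$
has conditional probability at most $Ct^d/(mn)$.

The $N-2$ distances $\rho_l$ are conditionally independent. For a control, $\rho_l\ge\|G_l-A\|-D_l$. Thus $\rho_l$ stochastically dominates $\|G-A\|-D$, with $D$ independent of $G$. The same holds for a case, with $B$ in place of $A$.

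*Balanced designs with $\nu\ge1$.* Here $d=N-2=2k$. Pair the remaining controls with the remaining cases, and let $Z_1,\dots,Z_k$ be the maxima of $\rho_l$ over the pairs. For $z\ge0$, Equations 8 and 5 and Minkowski's inequality give
$$\Pr(Z_h\le z)\le E\{P_0(z+D)P_1(z+D')\}\le\frac{16\,E\{z+\max(D,D')\}^2}{\Delta^2}\le\frac{16(z+\varepsilon)^2}{\Delta^2}.$$
The independent variables $V_h=16(Z_h+\varepsilon)^2/\Delta^2$ therefore dominate uniform variables on $[0,1]$. It follows that $\Pr(\sum_hV_h\le x)\le x^k/k!$.

On $\mathcal E$,
$$\sum_hV_h\le\frac{16}{\Delta^2}\sum_l(\rho_l+\varepsilon)^2\le\frac{32k\,(r_{ij}+\varepsilon)^2}{\Delta^2}\le32kt^2.$$
Hence
$$\Pr(\mathcal E)\le\frac{(32kt^2)^k}{k!}\le(32et^2)^k\le(10t)^{N-2}.$$

*General case.* Put $r=t\Delta$. The event $\mathcal E$ is empty unless $r\ge K^{-1/2}$, and it implies $\sum_l\rho_l\le(N-2)r$. Markov's inequality and Equation 5 give
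$$\Pr(\mathcal E)\le e^{N-2}\prod_lEe^{-\rho_l/r}\le(4e)^{N-2}M_0^{n-1}M_1^{m-1},$$
where
$$M_h=\int_0^\infty e^{-x}P_h(xr)\,dx\le2\sup_{x>0}e^{-x/2}P_h(xr).$$
Apply Equation 7 at the larger of the two radii appearing in these suprema. With $c_1=8\pi\kappa(1+\kappa)$,
$$M_0^{n-1}M_1^{m-1}\le2^{N-2}\sup_{x>0}e^{-kx/2}(c_1xt)^d=2^{N-2}\Big(\frac{2dc_1t}{ek}\Big)^d\le2^{N-2}\{(1+\kappa)c_1t\}^d.$$
The stated constant follows from $8e<22$ and $8\pi<26$. ∎

### *Power of the KSR test: proof of Theorem 2(a)*

Fix the anchors $i,j$. Let $X_l$ be the distance from $\hat G_l$ to the center, $A$ or $B$, of its group. Let $\bar X$ be the root mean square of the $X_l$ over the other $N-2$ subjects.

Equation 5 gives $EX_l^2\le2s^2$. By Markov's inequality, with probability at least $1/2$,
$$\bar X^2+X_i^2+X_j^2\le12s^2.$$
On this event $r_{ij}\le\bar X+\max(X_i,X_j)\le7s$, and $\Delta(\hat G_j,\hat G_i)\ge\delta-7s$.

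If $\Lambda>25$, then $\delta\ge21s$ and $s/\delta\le\sqrt2/\Lambda$. On the same event, $R\le17s/\delta\le25/\Lambda$. The KSR test thus has power at least $1/2$ at level $C(25/\Lambda)^d$. If $\Lambda\le25$, this level is at least one and the claim is trivial. Finally, $25^dC\le e^{cN}$ for some $c=c(\nu)$. ∎

### *A Gaussian lower bound: proof of Theorem 2(b)*

Let $\Phi$ be the standard normal distribution function, and let the cells of subject $l$ be $N(a_l,1)$. Consider alternatives with $a_l\sim N(\mu_0,\sigma^2)$ for controls and $a_l\sim N(\mu_1,\sigma^2)$ for cases, where
$$\mu_0\in[-\delta,0],\qquad \mu_1\in[3\delta,4\delta].$$
These belong to $\mathcal A(\delta,\sigma)$, because $\Phi$ is 1-Lipschitz and $2\Phi(3\delta/2)-1\ge\delta$ for $\delta\le1/2$.

Put $v^2=4(s^2+\delta^2)$, and take the null model $a_l\sim N(0,v^2-1/K)$. The subject means $x_l$ are sufficient. They are $N(0,v^2)$ under the null, and they have variance $s^2$ under the alternatives.

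For a group of $h$ subjects with mean $\mu$, the inequality $x_l^2\le2(x_l-\mu)^2+2\mu^2$ bounds the likelihood ratio as follows:
$$(2\Lambda)^h\exp\Big\{\sum_l\frac{x_l^2}{2v^2}-\sum_l\frac{(x_l-\mu)^2}{2s^2}\Big\}\le(2e^4\Lambda)^h\exp\Big\{-\sum_l\frac{(x_l-\mu)^2}{4s^2}\Big\}.$$
The average of the last exponential over an interval of length $\delta$ in $\mu$ is at most $\min(1,2\sqrt\pi s/\delta)\le4/\Lambda$.

Averaging over both $\mu_0$ and $\mu_1$, we find that a test of level $\alpha$ has average power at most $16(2e^4)^N\Lambda^{N-2}\alpha$. This proves the claim. ∎

### *Heavy tails lower the exponent: proof of Theorem 2(c)*

Fix a positive integer $T$, and put $\rho=1/(4T)$, $M=\lceil T^\nu\rceil$ and $H=MT$. For $1\le\ell\le M$, let $b_\ell(u)$ be the distance from $u$ to the complement of $((\ell-1)/M,\ell/M)$. For $\xi\in[0,1/2]^M$, define
$$G_\xi^{-1}(u)=u\pm\sum_{\ell=1}^M\xi_\ell\, b_\ell(u).$$
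We use the plus sign if $m\le n$ and the minus sign otherwise. These quantile functions have slopes in $[1/2,3/2]$, so
$$\|G_\xi-G_{\xi'}\|\le\max_\ell|\xi_\ell-\xi'_\ell|/M.$$
The one-sided distance between $G_0$ and $G_\xi$, in the direction of the shift, is $\max_\ell\xi_\ell/(2M)$.

*The alternatives.* Let $\Pi_0$ be the uniform law on $[0,\rho]^M$. Divide $[1/4,1/2]$ into $T$ intervals of length $\rho$. Replacing one factor of $[0,\rho]^M$ by one of these intervals gives $H$ boxes, with uniform laws $\Pi_1,\dots,\Pi_H$.

Under alternative $h$, the $k+1$ subjects of the smaller group (the cases, if $m=n$) draw $\xi$ from $\Pi_h$, and the others draw it from $\Pi_0$. Each alternative belongs to $\mathcal A(\delta,\sigma)$ with $\delta=1/(8M)$ and $\sigma=\rho/M$. Taking $K\ge\sigma^{-2}$ gives $\Lambda\ge T/3$.

*The null.* Put
$$\bar\Pi=\frac12\Pi_0+\frac1{2H}\sum_{h=1}^H\Pi_h.$$
Under $\bar\Pi$, each coordinate has a density $\bar f$ that is at most $1/\rho$ on $[0,\rho]$, at most $2T^{-\nu}$ on $[1/4,1/2]$, and zero elsewhere.

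Let $f$ be the density proportional to $(\rho+x)^{-1-\nu}$ on $[0,1/2]$. It belongs to $\mathcal C_\nu$ and satisfies $f(x)\ge\nu\rho^\nu(\rho+x)^{-1-\nu}$ on that interval. Hence $f\ge\gamma\bar f$, where $\gamma=\nu4^{-\nu}/2<1$.

Let $\Pi'$ be the product law with marginal densities $(f-\gamma\bar f)/(1-\gamma)$, and set
$$\Pi=\gamma\bar\Pi+(1-\gamma)\Pi'.$$
Every coordinate has density $f$ under $\Pi$. Each quantile $G_\xi^{-1}(u)$ is an affine function of at most one coordinate, so $\Pi$ defines a member of $\mathcal H_\nu$.

Expanding the product shows that $\Pi^{\otimes N}$ dominates $(\gamma/2)^NH^{-k-1}$ times the sum of the $H$ alternative laws. A test with power at least $1/2$ against each alternative therefore has size at least $\frac12(\gamma/2)^NH^{-k}$. Since $H\le2T^{1+\nu}\le2(3\Lambda)^{1+\nu}$, letting $T\to\infty$ proves the claim. ∎

### *Unimodality and complete separation: proofs of Theorem 2(d) and the Proposition*

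Let $Z$ have the equal mixture of $N(0,\sigma^2)$ and $N(3\delta,\sigma^2)$. Let $U$ be an independent uniform variable on $(0,1)$. For $h>0$, take $N(a,1)$ cells with $a=Z+h\log U$, and use the scale $g(y)=e^{y/h}$. Then
$$g(G^{-1}(u))=U\exp\{(Z+\Phi^{-1}(u))/h\}.$$
This is a scale mixture of uniform variables, so it has a nonincreasing density on $(0,\infty)$. The unimodal null hypothesis therefore holds.

As $h\to0$, the law of the data converges in total variation to its law under $a=Z$. That law dominates $2^{-N}$ times the Gaussian alternative with $\mu_0=0$ and $\mu_1=3\delta$. A test of level $\alpha$ thus has power at most $2^N\alpha$ against this alternative, which proves Theorem 2(d).

For the Proposition, take $N(a_l,1)$ cells with $a_l\sim N(0,v^2)$, and let $v\to\infty$. With probability tending to one, the ranges of the cells of different subjects are disjoint. The order of the $a_l$ is uniform, so the probability that all case cells exceed all control cells tends to $1/\binom Nm$. ∎

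### *Recovering latent levels from ranks*

**Lemma 4.** *In Equation 3, suppose that $|a_l|\le L$ for all $l$. Let $I$ be a compact interval of length $4L+8$ in the range of $g$, and let $F$ have slope at least $f_0>0$ on $I+[-L,L]$. Let $0<\gamma\le1$, and suppose that*
$$\|F'(g'(\cdot)-a'_l)-G_l\|<f_0\gamma\qquad\text{for all } l.$$
*Then there are $\lambda>0$ and $b$ such that $|a'_l/\lambda-b-a_l|\le\gamma$ for all $l$.*

**Proof.** For $x\in I$, choose $y(x)$ with $g(y(x))=x$. The function $h(x)=g'(y(x))$ is nondecreasing. Put
$$u_{ij}=a_i-a_j+2\gamma,\qquad c_{ij}=a_i'-a_j'.$$
If $z$ and $z+u_{ij}$ lie in $I$, then $F(z+u_{ij}-a_i)-F(z-a_j)\ge2f_0\gamma$. Hence $F'(h(z+u_{ij})-a_i')>F'(h(z)-a'_j)$, and so
$$h(z+u_{ij})-a_i'>h(z)-a_j'. \tag{9}$$
Taking $i=j$ shows that $h$ is finite on the interval $[z_0,z_0+4L+4]$ obtained by removing length 2 from each end of $I$.

On this interval, Equation 9 shows that $c_{ij}<0$ whenever $u_{ij}\le0$. Now suppose that $u=u_{ij}>0$ and $v=-u_{i'j'}>0$. Then $u+v\le4L+4$, and
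$$v\,c_{ij}\le\int_{z_0}^{z_0+v}\{h(z+u)-h(z)\}\,dz=\int_{z_0}^{z_0+u}\{h(z+v)-h(z)\}\,dz\le-u\,c_{i'j'}.$$
The two integrals are equal because each is $\int_{z_0}^{z_0+u+v}h-\int_{z_0}^{z_0+u}h-\int_{z_0}^{z_0+v}h$.

Thus every ratio $c_{ij}/u_{ij}$ with positive denominator is at most every such ratio with negative denominator, and the latter ratios are positive. Some $\lambda\in(0,\infty)$ separates the two sets, so $c_{ij}\le\lambda u_{ij}$ for all $i,j$. The numbers $a_l'/\lambda-a_l$ therefore differ pairwise by at most $2\gamma$. Take $b$ to be their midrange. ∎

### *Proof of Theorem 3*

Two data sets with the same ranks and ties are related by an increasing homeomorphism of $\mathbb R$. It can be absorbed into $g'$, so $p^{(\eta)}$ is a rank statistic.

(a) Put $c_\eta=\{2^\eta/(1-\eta)\}^N$ and $W=\exp(2\eta\sum_lK_lD_l^2)$. Inserting the true $(a,g,F)$ in Equation 4 gives
$$p^{(\eta)}\ge c_\eta\,p^{\rm or}(a)/W. \tag{10}$$
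Given $a$ and the cluster sizes, $W$ is stochastically dominated by $W^*=2^{\eta N}e^{\eta\Gamma}$, where $\Gamma$ is an independent Gamma$(N,1)$ variable. Since $EW^*=c_\eta$,
$$\Pr(p^{(\eta)}\le\alpha)\le\Pr\{p^{\rm or}(a)\le\alpha W^*/c_\eta\}\le\alpha\,EW^*/c_\eta=\alpha.$$

(b) As $\eta\to0$, we have $c_\eta\to1$ and $W\to1$ in probability. Equation 10 gives the required lower bound.

For the upper bound, choose $L$, $I$ and $f_0$ as in Lemma 4, and fix $\gamma\in(0,1]$. With probability tending to one, $\max_lD_l<f_0\gamma/2$. On this event, each candidate $(a',g',F')$ in Equation 4 is of one of two kinds.

- It misses some $\hat G_l$ by at least $f_0\gamma/2$. Its exponential factor is then at most $\exp(-\eta Kf_0^2\gamma^2/2)$, which tends to zero.
- It satisfies the hypothesis of Lemma 4. By affine invariance, $p^{\rm or}(a')=p^{\rm or}(a'')$ for some $a''$ with $\max_l|a''_l-a_l|\le\gamma$.

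Since $\gamma$ is arbitrary and $p^{\rm or}$ is continuous at $a$, the proof is complete. ∎

## References

1. Squair, J. W. et al. Confronting false discoveries in single-cell differential expression. *Nature Communications* 12, 5692 (2021).
2. Du, M., Johnston, K., Berrocal, V., Li, W., Xu, X. & Yu, Z. ULV: A robust statistical method for clustered data, with applications to multi-subject, single-cell omics data. arXiv preprint (2024).
3. Rosner, B., Glynn, R. J. & Lee, M.-L. T. Incorporation of clustering effects for the Wilcoxon rank sum test: a large-sample approach. *Biometrics* 59, 1089–1098 (2003).
4. Datta, S. & Satten, G. A. Rank-sum tests for clustered data. *Journal of the American Statistical Association* 100, 908–915 (2005).
5. Dubey, P. & Müller, H.-G. Fréchet analysis of variance for random objects. *Biometrika* 106, 803–821 (2019).
6. Zeng, D., Lin, D. Y. & Lin, X. Semiparametric transformation models with random effects for clustered failure time data. *Statistica Sinica* 18, 355–377 (2008).
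7. Lin, Y., Luo, Y., Xie, S. & Chen, K. Robust rank estimation for transformation models with random effects. *Biometrika* 104, 971–986 (2017).
8. Donald, S. G. & Lang, K. Inference with difference-in-differences and other panel data. *Review of Economics and Statistics* 89, 221–233 (2007).
9. Ibragimov, R. & Müller, U. K. Inference with few heterogeneous clusters. *Review of Economics and Statistics* 98, 83–96 (2016).
10. Hagemann, A. Inference on quantile processes with a finite number of clusters. arXiv:2301.04687 (2023).
11. Zholud, D. Tail approximations for the Student t-, F-, and Welch statistics for non-normal and not necessarily i.i.d. random variables. *Bernoulli* 20, 2102–2125 (2014).
12. Peschel, S., Boulesteix, A.-L., von Mutius, E. & Müller, C. L. permApprox: a general framework for accurate permutation p-value approximation. arXiv:2602.22975 (2026).
13. Borell, C. Convex set functions in d-space. *Periodica Mathematica Hungarica* 6, 111–136 (1975).
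14. Berger, R. L. & Boos, D. D. P values maximized over a confidence set for the nuisance parameter. *Journal of the American Statistical Association* 89, 1012–1016 (1994).
15. Levine, M. V. Transformations that render curves parallel. *Journal of Mathematical Psychology* 7, 410–443 (1970).
16. D'Haultfœuille, X. & Février, P. Identification of nonseparable triangular models with discrete instruments. *Econometrica* 83, 1199–1210 (2015).
17. Westfall, P. H. & Young, S. S. *Resampling-Based Multiple Testing* (Wiley, 1993).
18. Massart, P. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Annals of Probability* 18, 1269–1283 (1990).
19. Lovász, L. & Vempala, S. The geometry of logconcave functions and sampling algorithms. *Random Structures & Algorithms* 30, 307–358 (2007).
20. de Melo, W. & van Strien, S. *One-Dimensional Dynamics* (Springer, 1993).
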